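# Stochastic third-grade fluids with no-slip boundary conditions: arbitrary moduli, global $H^2$ regularity, and uniqueness in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nouira, Cipriano and Tahraoui constructed $H^1$ martingale solutions of the stochastic third-grade fluid equations with no-slip boundary conditions, under an inequality between the material moduli. We remove that inequality. We also show that, in two and three dimensions, $H^2$ data of any size have global $H^2$ solutions. In two dimensions these solutions are probabilistically strong and unique among all weak solutions, and uniqueness also holds for generic $H^1$ data.

## 1. Results

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$. For a vector field $u$ put $L=\nabla u=(\partial_ju_i)$ and $A=A(u)=L+L^T$. On an arbitrary interval $[0,T]$ we study
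$$
d(u-\alpha_1\Delta u)=\big(F(u)-\nabla p+\Phi(t,u)\big)dt+\sum_k\sigma^k(t,u)\,d\mathcal B^k,\qquad \operatorname{div}u=0,\quad u|_\Gamma=0,\quad u(0)=u_0, \tag{1.1}
$$
where the $\mathcal B^k$ are independent Brownian motions and
$$
F(u)=\mu\Delta u-u\cdot\nabla u+\operatorname{div}\big(\alpha_1(u\cdot\nabla A+L^TA+AL)+\alpha_2A^2+\beta|A|^2A\big).
$$

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the space $\mathcal V$ of divergence-free $C_c^\infty(D)$ fields. Put $(u,v)_V=(u,v)+\alpha_1(\nabla u,\nabla v)$, $X=V\cap W^{1,4}$ and $W=V\cap H^2$. The assumptions on the data are those of [NCT].

**(A)** The datum $u_0\in L^{p_0}(\Omega;V)$ is $\mathcal F_0$-measurable, with $p_0>2$. The maps $\Phi,\sigma^k:[0,T]\times V\to L^2$ are measurable in $t$, and
$$
\|\Phi(t,u)-\Phi(t,v)\|_2^2+\sum_k\|\sigma^k(t,u)-\sigma^k(t,v)\|_2^2\le C\|u-v\|_2^2,
$$
$$
\|\Phi(t,u)\|_2^2+\sum_k\|\sigma^k(t,u)\|_2^2\le C(1+\|u\|_V^2).
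$$

As in [NCT], a *weak solution* is a predictable $V$-valued process, continuous in $H$, with $\mathbb E\sup_t\|u\|_V^{p_0}+\mathbb E\int_0^T\|u\|_X^4\,dt<\infty$, that satisfies (1.1) against test fields in $\mathcal V$. A *martingale solution* is a weak solution on some stochastic basis with the prescribed initial law.

### Previous results

* For $H^1$ data, Nouira, Cipriano and Tahraoui [NCT, Theorem 3.1] obtain martingale solutions of (1.1) when
$$3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le24\mu\beta. \tag{1.2}$$
They follow Paicu [Pa], who treated the deterministic problem in $\mathbb R^d$ under a restriction on the moduli. Paicu also proved the energy equality and two-dimensional weak–strong uniqueness there.
* For large $H^2$ data, Busuioc and Iftimie proved global existence, and uniqueness for $d=2$, in the whole space [BI1] and with Navier slip conditions [BI2]. Stochastic versions with slip conditions are in [CDG, AlC].
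* With no-slip conditions and $\alpha_1>0$, regular solutions were known locally in time or for small data [AC, Be, BL]. The more recent large-data well-posedness theory with no-slip conditions concerns the case $\alpha_1=0$; see [TC] and the review in [Ki].

### The new result

**Theorem.** *Let $\alpha_1,\beta>0$, let $\mu,\alpha_2\in\mathbb R$ be arbitrary, and assume (A).*

1. *Problem (1.1) has a martingale solution. Every weak solution has paths in $C([0,T];V)$ and satisfies the energy equality (5.3).*
2. *If $\mathbb E\|u_0\|_{H^2}^2<\infty$, there is a martingale solution with*
$$\mathbb E\sup_{t\le T}\|u\|_{H^2}^2+\mathbb E\int_0^T\big\||A|A\big\|_{H^1}^2dt\le C\big(1+\mathbb E\|u_0\|_{H^2}^2\big). \tag{1.3}$$
3. *If $d=2$ and $\mathbb E\|u_0\|_{H^2}^2<\infty$, then on any stochastic basis carrying $u_0$ and $\mathcal B$ there is exactly one weak solution. It satisfies (1.3) and is adapted to the augmented filtration generated by $u_0$ and $\mathcal B$.*
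4. *If $d=2$, there is a dense $G_\delta$ set $\mathcal G\subset V$, containing $W$, such that for each $u_0\in\mathcal G$ and on any stochastic basis there is exactly one weak solution. It is adapted to the augmented filtration of $\mathcal B$.*

Part 1 removes (1.2). To my knowledge, parts 2–4 are new even when $\sigma=0$. I do not prove uniqueness for $d=3$, or for every $H^1$ datum when $d=2$.

### The idea

The main step is an $H^2$ estimate, and the two natural approaches fail for different reasons. Testing with $-P\Delta u$, where $P$ is the Leray projection, handles the transport terms but leaves a pressure term as large as the dissipation. Differentiating tangentially avoids that term but produces $\int|\nabla u||\nabla A|^2$, whereas the dissipation controls only $\int|A|^2|\nabla A|^2$.

We bound the pressure term by the trace of $|A|A$. We then control this trace by tangential differences whose step is $t$ times the distance to the wall, integrated over $\varepsilon\le t\le1$. These differences are compatible with the transport terms. They gain a factor $\log(1/\varepsilon)$, while their top-order error stays bounded as $\varepsilon\to0$.

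## 2. Preliminaries

Write $\alpha=\alpha_1$, $\mathcal A=-P\Delta$ with domain $W$, and $\mathcal R=(I+\alpha\mathcal A)^{-1}P$. Then $\mathcal R:L^2\to W$ is bounded, and $(\mathcal Rf,\varphi)_V=(f,\varphi)$ for $\varphi\in V$.

We use Korn's inequality $\|u\|_X\le C\|A\|_4$ and the pointwise bound $|\nabla^2u|\le C|\nabla A|$. For matrices $a,b$,
$$
\big||a|a-|b|b\big|\simeq(|a|+|b|)|a-b|,\qquad (|a|^2a-|b|^2b):(a-b)\ge\tfrac12(|a|^2+|b|^2)|a-b|^2. \tag{2.1}
$$

### Coordinates near the wall

Let $n$ be the outer unit normal, smoothly extended. Write points near $\Gamma$ as $\xi-sn(\xi)$, with $dx=J(\xi,s)\,dS\,ds$, and set $y=\int_0^sJ(\xi,s')\,ds'$. This identifies a collar $\mathcal N\subset\overline D$ with $\Gamma\times[0,3r_0]$, on which $dx=dS\,dy$. Write $f_\Gamma(\xi,y)=f(\xi,0)$.

Extend $y$ to a function $\rho\in C^\infty(\overline D)$ that is positive in $D$. Outside $D$ put $\rho=\operatorname{dist}(\cdot,\Gamma)$.

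Choose finitely many smooth divergence-free fields on $\Gamma$ that span each tangent space. For $d=2$ take the unit tangent, and for $d=3$ take the cross products of $n$ with the coordinate vectors. Extend them independently of $y$, and multiply by a cutoff $\chi(y)$ equal to $1$ for $y\le r_0$ and to $0$ for $y\ge2r_0$. The letter $Z$ denotes any of the resulting fields, and $Zf=Z\cdot\nabla f$ acts componentwise. Then $Z\rho=0$ and $(Zf,g)=-(f,Zg)$.

Let $\theta_s$ be the flow of $Z$, and define
$$
\tau_tf(x)=f(\theta_{t\rho(x)}x),\qquad \delta_t=\rho^{-1}(\tau_t-I)=\int_0^t\tau_sZ\,ds .
$$
Thus $\tau_t$ is composition with the flow of $\rho Z$. This flow preserves $\rho$ and Lebesgue measure. Also $\tau_t$ commutes with $Z$, and $\partial_t\tau_t=\rho Z\tau_t$. By the chain rule,
$$
\nabla\tau_tf=\tau_t\nabla f+t(\tau_tZf)\nabla\rho+t\rho\,\Psi(t,x)\,\tau_t\nabla f, \tag{2.2}
$$
where $\Psi$ denotes, here and below, a smooth tensor.

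### Standard facts

Let $1<q<\infty$ and let $\omega$ be a Muckenhoupt $A_q$ weight on $\mathbb R^d$. The constants in (F1) and (F2) depend only on $D$, $q$ and an upper bound for $[\omega]_{A_q}$.

**(F1)** [BBS; DK, Theorem 2.7]. For $f,f_0,h\in L^q_\omega(D)$ with $\int h=0$, the problem
$$-\Delta v+\nabla\pi=\operatorname{div}f+f_0,\qquad\operatorname{div}v=h,\qquad v|_\Gamma=0,\qquad\textstyle\int\pi=0$$
has a unique solution, and $\|(v,\nabla v,\pi)\|_{L^q_\omega}\le C\|(f,f_0,h)\|_{L^q_\omega}$.

**(F2)** [Fr]. The projection $P$ is bounded on $L^q_\omega(D)$.

The uniformity of the constant in (F2) is seen as follows. The operator $I-P$ is bounded on every $L^s$, $1<s<\infty$. Away from the support of $f$, $(I-P)f$ is the gradient of a harmonic function with zero Neumann data. Splitting $f$ over dyadic annuli therefore gives the sharp maximal estimate $M^\#((I-P)f)\le C_s(M|f|^s)^{1/s}$ on $D$, and the Fefferman–Stein inequality applies.

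**(F3)** Hardy's inequalities [Gr, §1.4.4]:

* $\|(f-f_\Gamma)/y\|_{L^2(\mathcal N)}\le C\|f\|_{H^1}$, and $\|f/\rho\|_q\le C\|\nabla f\|_q$ for $f\in W_0^{1,q}$;
* $\|\rho^{-1/4}f\|_{L^2(\mathbb R^d)}\le C\|f\|_{H^{1/4}(\mathbb R^d)}$;
* $\|\rho^{-1/2}f\|_4\le C\|f\|_{W^{1/2,4}(D)}$ if $f|_\Gamma=0$.

**(F4)** [Gi]. The Stokes operator in $L^4$ is sectorial and invertible. Its domain is $V\cap W^{2,4}$, and its square root has domain $X$. Hence $J_h=(I+h^2\mathcal A)^{-1}$ satisfies
$$\|J_hw\|_X+h\|J_hw\|_{W^{2,4}}\le C\|w\|_X.$$
Moreover, for each $w\in X$, we have $J_hw\to w$ in $X$ and $h\|J_hw\|_{W^{2,4}}\to0$ as $h\to0$.

## 3. Weighted norms attached to a velocity field

Fix a nonzero $u\in C^\infty(\overline D)\cap V$ and put
$$
Y=|A|A,\qquad\lambda=\|Y\|_{H^1(D)}^{1/2},\qquad\vartheta=\|Y\|_{H^{1/2}(\Gamma)}^{1/2},\qquad E=\|u\|_{H^2}.
$$
No constant below depends on $u$. We have $\|A\|_4\le\lambda$, $\vartheta\le C\lambda$ and $|A||\nabla A|\le|\nabla Y|\le2|A||\nabla A|$. By (2.1) and (F3),
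$$
\|y^{-1/2}(A-A_\Gamma)\|_{L^4(\mathcal N)}\le C\lambda. \tag{3.1}
$$
Extend $Y$ to a Lipschitz function supported in a fixed ball, with $\|Y\|_{H^1(\mathbb R^d)}\le C\lambda^2$.

The weight $|A|^2$ may vanish on open sets. The first lemma replaces it by an $A_2$ weight, with an error that Hardy's inequality controls.

**Lemma 1.** *There is a weight $\omega$ with $[\omega]_{A_2}\le C$ such that, on $D$,*
$$|A|^2\le\omega\le2|A|^2+\rho\kappa,\qquad\|\kappa\|_2\le C\lambda^2.$$

*Proof.* We use Rubio de Francia's iteration. Let $v=|Y|$ and $\mathcal Hf=\rho^{3/4}M(\rho^{-3/4}f)$, where $M$ is the centred maximal operator on $\mathbb R^d$. For $B=B(x,r)$,
$$\operatorname{avg}_B\rho^{-3/4}\le C(r+\rho(x))^{-3/4}.$$
Thus $\rho^{-3/4}\in A_1$. Summing over dyadic annuli also gives $\int_B\rho(x')^{-3/4}|x'-z|^{1-d}dx'\le Cr^{1/4}$ for $z\in B$.

Apply the inequality $|v(x')-\operatorname{avg}_Bv|\le C\int_B|\nabla v(z)||x'-z|^{1-d}dz$ at $x'\in B$ and at $x$. This yields
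$$
\operatorname{avg}_B\big(\rho^{-3/4}|v-v(x)|\big)\le Cr^{1/4-d}\int_B|\nabla v|+Cr^{-3/4}\int_B\frac{|\nabla v(z)|}{|x-z|^{d-1}}dz\le C\,I_{1/4}|\nabla v|(x),
$$
where $I_{1/4}$ is the Riesz potential. Therefore
$$\mathcal Hv\le Cv+C\rho\cdot\rho^{-1/4}I_{1/4}|\nabla v|.$$
Since $v$ has support in a fixed ball, $\|I_{1/4}|\nabla v|\|_{H^{1/4}}\le C\lambda^2$. By (F3), $\|\rho^{-1/4}I_{1/4}|\nabla v|\|_2\le C\lambda^2$.

Next, $\mathcal H(\rho\kappa)=\rho\cdot\rho^{-1/4}M(\rho^{1/4}\kappa)$. Since $\rho^{-1/2}\in A_2$, we have $\|\rho^{-1/4}M(\rho^{1/4}\kappa)\|_2\le C\|\kappa\|_2$. By induction, for a fixed $C_0$,
$$\mathcal H^jv\le C_0^j(v+\rho\kappa_j),\qquad\|\kappa_j\|_2\le\lambda^2.$$

Set $\omega=\sum_{j\ge0}(2C_0)^{-j}\mathcal H^jv$. It satisfies the stated bounds, and $\mathcal H\omega\le2C_0\omega$. So $\rho^{-3/4}\omega$ is an $A_1$ weight with bounded constant. Being a quotient of two $A_1$ weights, $\omega$ satisfies $[\omega]_{A_2}\le C$. ∎

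Define two lattice norms for functions on $D$:
$$
\|f\|_*=\|\omega^{1/2}f\|_2+\lambda\|\rho^{1/2}f\|_4,\qquad
\|f\|_\sharp=\inf_{f=f_1+f_2}\Big(\|\omega^{-1/2}f_1\|_2+\lambda^{-1}\|\rho^{-1/2}f_2\|_{4/3}\Big).
$$
Hölder's inequality and Lemma 1 give
$$
|(f,g)|\le\|f\|_*\|g\|_\sharp,\qquad\|f\|_*\simeq\||A|f\|_2+\lambda\|\rho^{1/2}f\|_4\le C\lambda\|f\|_4. \tag{3.2}
$$

We have $\omega^{\pm1}\in A_2$, $\rho^2\in A_4$ and $\rho^{-2/3}\in A_{4/3}$. Hence **$P$ is bounded for $\|\cdot\|_*$, and the estimate (F1) holds for $\|\cdot\|_\sharp$**, uniformly in $u$. For the second assertion, split the data, subtract the means of the two parts of $h$, and add the two solutions. Both weighted spaces embed in some $L^s$ with $s>1$, where the solution is unique.

Call a function $a$ *controlled* if $|a|\le C|A|+\rho^{1/2}\kappa$ with $\|\kappa\|_4\le C\lambda$. For such $a$, Hölder's inequality gives
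$$
\|af\|_2\le C\|f\|_*,\qquad\|af\|_\sharp\le C\|f\|_2. \tag{3.3}
$$

**Lemma 2.** *For $|t|\le1$, the functions $\nabla u$, $u/\rho$ and $\tau_tA$ are controlled, and*
$$\|\tau_tf\|_*\le C\|f\|_*,\qquad\|\delta_tA\|_*+\|Zu/\rho\|_*\le C\lambda^2.$$

*Proof.* We first show that $\|A\|_{W^{1/2,4}}\le C\lambda$, an estimate of the type proved by Mironescu [Mi]. Extend $A$ as $Y/|Y|^{1/2}$. By symmetry, in the Gagliardo seminorm it suffices to consider pairs $x$ and $x'=x+s\nu$, $|\nu|=1$, with $|Y(x')|\le|Y(x)|\ne0$. Let $g_\nu$ be the one-dimensional maximal function of $|\nabla Y|$ in the direction $\nu$. By (2.1),
$$|A(x)-A(x')|\le C|Y(x)|^{-1/2}\min\big(|Y(x)|,sg_\nu(x)\big).$$
The fourth power of the right side, integrated against $s^{-3}ds$, is at most $Cg_\nu(x)^2$. Integration in $x$ and $\nu$ proves the claim.

We have $\nabla u=\nabla\Delta_{\rm Dir}^{-1}\operatorname{div}A$. This operator is bounded on $L^4$ and on $W^{1,4}$, so real interpolation gives $\|\nabla u\|_{W^{1/2,4}}\le C\lambda$. On $\Gamma$, the conditions $u=0$ and $\operatorname{div}u=0$ imply
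$$\nabla u=a\otimes n,\qquad a=An,\qquad a\cdot n=0. \tag{3.4}$$
Thus $\nabla u-An\otimes n$ and $Zu$ vanish on $\Gamma$. By (F3),
$$\|\rho^{-1/2}(\nabla u-An\otimes n)\|_4+\|\rho^{-1/2}Zu\|_4\le C\lambda. \tag{3.5}$$
In particular, $\nabla u$ is controlled.

By (3.1), on $\mathcal N$ we have $|\nabla u|\le C|A_\Gamma|+y^{1/2}\kappa$ with $\|\kappa\|_4\le C\lambda$. Integration in $y$ gives
$$|u|/y\le C|A_\Gamma|+Cy^{1/2}\cdot y^{-1}\textstyle\int_0^y\kappa.$$
The averaging operator is bounded on $L^4$, so (3.1) shows that $u/\rho$ is controlled on $\mathcal N$. Outside $\mathcal N$ this follows from $\|u\|_4\le C\lambda$.

By (2.1),
$$|A||\delta_tA|+\rho|\delta_tA|^2\le C|\delta_tY|,\qquad\|\delta_tY\|_2\le\|ZY\|_2\le C\lambda^2.$$
Hence $\|\delta_tA\|_*\le C\lambda^2$, and $\tau_tA=A+\rho\delta_tA$ is controlled. Since $\||A|\tau_tf\|_2=\||\tau_{-t}A|f\|_2$, (3.2) and (3.3) give the bound for $\tau_t$.

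Finally let $m=Zu$ and $I=\int|A|^2|m|^2y^{-2}$. Integrating by parts in $y$,
$$I=\int y^{-1}\partial_y(|A|^2|m|^2)\le C\|\nabla Y\|_2\|y^{-1/2}m\|_4^2+CI^{1/2}\||A|\nabla m\|_2.$$
Here $|\nabla m|\le C(|\nabla A|+|\nabla u|)$, so $I\le C\lambda^4+CI^{1/2}\lambda^2$. Together with (3.5), this gives $\|m/\rho\|_*\le C\lambda^2$. ∎

**Lemma 3.** *The field $\nabla q=(I-P)\Delta u$ satisfies $\|\nabla q\|_*\le C\lambda\vartheta$.*

*Proof.* On $\mathcal N$, let $\widetilde A(\xi,y)$ be the average of $A|_\Gamma$ against a normalized smooth bump at scale $y$, supported in $\Gamma\cap B(\xi,y)$. This is a Lipschitz extension of $A|_\Gamma$, with $\|\widetilde A\|_4\le C\vartheta$ and
$$|\nabla\widetilde A(\xi,y)|\le Cy^{-1}\operatorname{avg}_{\Gamma\cap B(\xi,y)}|A-A(\xi)|.$$
By (2.1) and Jensen's inequality,
$$|A_\Gamma||\nabla\widetilde A|+y|\nabla\widetilde A|^2\le Cy^{-1}\operatorname{avg}_{\Gamma\cap B(\xi,y)}|Y-Y(\xi)|.$$
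The squared $L^2(\mathcal N)$ norm of the right side is at most
$$C\iint_{\Gamma\times\Gamma}\frac{|Y(\xi)-Y(\xi')|^2}{|\xi-\xi'|^d}\le C\vartheta^4.$$
So $\||A_\Gamma|\nabla\widetilde A\|_2\le C\vartheta^2$ and $\|y^{1/2}\nabla\widetilde A\|_4\le C\vartheta$. By (3.1), also $\||A-A_\Gamma|\nabla\widetilde A\|_2\le C\lambda\vartheta$.

Put $\Xi=\chi(\widetilde An\otimes n-n\otimes\widetilde An)$. These bounds and (3.2) give $\|\operatorname{div}\Xi\|_*\le C\lambda\vartheta$. By (3.4), $L-L^T-\Xi$ is an antisymmetric matrix in $H_0^1$, so its divergence lies in $H$. Since $\operatorname{div}(L-L^T)=\Delta u$, we get $\nabla q=(I-P)\operatorname{div}\Xi$. Boundedness of $P$ for $\|\cdot\|_*$ finishes the proof. ∎

## 4. A quadratic Lyapunov function on $H^2$

**Proposition 4.** *There is an inner product $N$ on $W$, equivalent to that of $H^2$, with the following properties.*

(a) *For some $c,C>0$ and all $u\in H^3\cap V$,*
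$$N(\mathcal RF(u),u)\le-c\big\||A|A\big\|_{H^1}^2+C\|u\|_{H^2}^2.$$

(b) *There is an orthonormal basis $(e_j)$ of $V$, contained in $H^3$, that is also an orthogonal basis of $(W,N)$.*

*Proof.* By density it suffices to prove (a) for $u$ as in Section 3. Set
$$S=\alpha(u\cdot\nabla A+L^TA+AL)+\beta|A|^2A,\qquad G=\mathcal R\operatorname{div}S.$$
We have $\|F(u)-\operatorname{div}S\|_2\le C(E+\lambda^2)$. For any bounded form $N$ on $W$, this difference contributes at most $C(E^2+\lambda^2E)$. So it suffices to arrange
$$N(G,u)\le-c\lambda^4+CE^2. \tag{4.1}$$
We abbreviate the lower-order terms by $\mathrm{Rem}=\lambda^2E+\lambda^3\|A\|_4$.

### Step 1. Testing with the Stokes operator

Let $N_0(v,u)=(v+\alpha\mathcal Av,\mathcal Au)$ and $z=\mathcal Au=-\Delta u+\nabla q$. Then $N_0(G,u)=(\operatorname{div}S,z)$. By Lemma 3, $\||A|z\|_2\le C\lambda^2$.

Direct differentiation gives
$$
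\big[\operatorname{div}(u\cdot\nabla A+L^TA+AL)\big]_i=(u\cdot\nabla\Delta u+L^T\Delta u)_i+A_{jk}\partial_kA_{ij}+A_{jk}\partial_i\partial_ju_k+A_{ik}\Delta u_k.
$$
Now $u\cdot\nabla\nabla q+L^T\nabla q=\nabla(u\cdot\nabla q)$ is orthogonal to $z$, and $(u\cdot\nabla z+L^Tz,z)=\frac12(Az,z)$. Thus only the symmetric part of $\nabla u$ remains as a coefficient, as in [BI1]. The quadratic part of $S$ therefore contributes at most $C\lambda^2E$.

For $g=|A|^2A$, the divergence theorem gives
$$(\operatorname{div}g,\Delta u)=\tfrac12\int_D\partial_kg:\partial_kA+\int_\Gamma g_{ij}(n_j\partial_k-n_k\partial_j)\partial_ku_i.$$
The first term is at least $\frac18\|\nabla Y\|_2^2$. The operator $n_j\partial_k-n_k\partial_j$ is tangential, so we may substitute (3.4) in the second. The terms containing derivatives of $a$ then sum to
$$-g_{ij}\nabla^\Gamma_ja_i=-|A|^2n_ia_j\nabla_j^\Gamma a_i=|A|^2a_ia_j\nabla_j^\Gamma n_i.$$
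Hence the boundary integral is bounded by $C\int_\Gamma|A|^4\le C\vartheta^4$. Also $|(\operatorname{div}g,\nabla q)|\le C\lambda^3\vartheta$ by Lemma 3. Young's inequality now yields
$$N_0(G,u)\le-c_1\lambda^4+C_1\vartheta^4+C\,\mathrm{Rem}. \tag{4.2}$$

### Step 2. The tangential form

For $0<\varepsilon<1/2$ define
$$\mathfrak a(f,g)=\sum_Z\int_\varepsilon^1(\delta_tf,\delta_tg)\frac{dt}{t^3}.$$
This form is symmetric, nonnegative and bounded on $H^1$. For smooth functions, $\mathfrak a(f,g)=(f,\mathcal Mg)$, where
$$
\mathcal M=-\sum_ZZKZ=-\rho^{-1}\sum_Z\int_\varepsilon^1(\delta_t+\delta_{-t})\frac{dt}{t^3},
$$
$$
K=\int_{-1}^1\zeta(s)\tau_s\,ds,\qquad\zeta(s)=\int_\varepsilon^1\frac{(t-|s|)_+}{t^3}dt.
$$
The function $s\zeta(s)$ is odd, continuous and piecewise polynomial. It equals $(1-s)^2/2$ on $[\varepsilon,1]$, and its derivative is bounded by $1/\varepsilon$ on $[0,\varepsilon]$. Therefore
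$$\int|(s\zeta)'|\,ds\le3. \tag{4.3}$$

We claim that, **with $c_2$ and $C_2$ independent of $\varepsilon$**,
$$\alpha\,\mathfrak a(A(G),A)\le-c_2\,\mathfrak a(Y,Y)+C_2\lambda^4+C_\varepsilon\mathrm{Rem}. \tag{4.4}$$

The smooth field $G$ solves $G-\alpha\Delta G+\nabla p=\operatorname{div}S$ for some $p$. The symmetric matrix $R=\alpha A(G)-pI+S$ thus satisfies $\operatorname{div}R=G$. Put $\mathcal C=\nabla\mathcal Mu-\mathcal M\nabla u$. Since $\mathcal MA$ is trace-free and $\mathcal Mu$ vanishes on $\Gamma$,
$$\alpha\,\mathfrak a(A(G),A)=(R-S,\mathcal MA)=-(S,\mathcal MA)-2(G,\mathcal Mu)-2(R,\mathcal C). \tag{4.5}$$

Split $S=S_1+\rho S_2$, where $S_2=\alpha(u/\rho)\cdot\nabla A$. Both parts are smooth, and
$$|S_1|+|\nabla S_1|\le C|\nabla u|(|\nabla u|+|\nabla^2u|)+C|A|(|Y|+|\nabla Y|).$$
By Lemma 2 and (3.3),
$$\|S_1\|_\sharp+\|\nabla S_1\|_\sharp\le C(E+\lambda^2),\qquad\|S_2\|_\sharp+\|\nabla(L^TA+AL)\|_\sharp\le CE. \tag{4.6}$$

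*The first term of (4.5).* By (2.1), $\mathfrak a(|A|^2A,A)\ge c\,\mathfrak a(Y,Y)$. Since $KZA=-\int\zeta'(s)\delta_sA\,ds$, Lemma 2 gives
$$\|KZA\|_*+\|\rho\mathcal MA\|_*\le C_\varepsilon\lambda^2.$$
Pair these two functions with $Z(L^TA+AL)$ and $S_2$ respectively. By (4.6),
$$-(S,\mathcal MA)\le-c_2\,\mathfrak a(Y,Y)+C_\varepsilon\lambda^2E.$$

*The second term.* By duality and $W\subset X$, we have $\|G\|_2\le C\|S\|_{4/3}$. The unweighted case of (F1) then gives
$$\|G\|_{W^{1,4/3}}\le C\|S\|_{4/3}\le C(\lambda E+\lambda^3).$$
Hence $|(G,\mathcal Mu)|\le\sum_Z|(ZG,KZu)|\le C_\varepsilon\mathrm{Rem}$. By Hardy's inequality we also obtain $\|G\|_\sharp\le C(E+\lambda^2)$.

*The third term: decomposition of $R$.* We show that $R=R_1+\rho R_2$ with
$$\|R_1\|_\sharp+\|ZR_1\|_\sharp\le C(E+\lambda^2),\qquad\|R_2\|_\sharp\le CE. \tag{4.7}$$
Let $(v_2,p_2)$ solve (F1) with $f=S_2$, $f_0=0$ and $h=0$. Put $R_2=A(v_2)-p_2I+S_2$. Then $\operatorname{div}R_2=0$ and $\|(v_2,\nabla v_2,R_2)\|_\sharp\le CE$.

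Let $v_1=\alpha G-\rho v_2$ and $p_1=p-\rho p_2$, with $p$ normalized so that $\int p_1=0$. Then
$$R_1:=R-\rho R_2=A(v_1)-p_1I+S_1',\qquad S_1'=S_1+v_2\otimes\nabla\rho+\nabla\rho\otimes v_2.$$
From $\operatorname{div}R_1=G-R_2\nabla\rho$ we obtain
$$\operatorname{div}v_1=h:=-v_2\cdot\nabla\rho,\qquad-\Delta v_1+\nabla p_1=f_0:=\nabla h+\operatorname{div}S_1'-G+R_2\nabla\rho.$$
The $\sharp$-norms of $f_0$, $h$ and $\nabla h$ are at most $C(E+\lambda^2)$. By (F1), so are those of $\nabla v_1$ and $p_1$.

Now apply $Z$ to this system. The field $Zv_1$ vanishes on $\Gamma$, and $\int Zp_1=0$. Since $\operatorname{div}Z=0$,
$$Zf_0=\partial_k(Z_kf_0),\qquad[\Delta,Z]v_1=2\partial_k(\partial_jZ_k\,\partial_jv_1)+\Delta Z_k\,\partial_kv_1,\qquad[\partial_i,Z]p_1=\partial_k(p_1\partial_iZ_k).$$
Also $\operatorname{div}Zv_1=Zh+\partial_iZ_k\,\partial_k(v_1)_i$. A second use of (F1) gives $\|(\nabla Zv_1,Zp_1)\|_\sharp\le C(E+\lambda^2)$, which proves (4.7).

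*The third term: structure of $\mathcal C$.* Fix $Z$. Let $\mathcal O$ be the class of finite sums of expressions
$$\int\phi(s)\Psi(s,x)\,\tau_s\nabla u\,ds,$$
where $\phi$ has bounded variation, is supported in $[-1,1]$, and may depend on $\varepsilon$. Using $\rho Z\tau_s=\partial_s\tau_s$ and integrating by parts in $s$, we see that
$$\|f\|_4+\|\rho Zf\|_4\le C_\varepsilon\|A\|_4\qquad(f\in\mathcal O). \tag{4.8}$$

Since $K$ commutes with $Z$,
$$[\nabla,ZKZ]u=[\nabla,Z^2]Ku+Z\big(Z[\nabla,K]u\big).$$
The commutator $[\nabla,Z^2]f$ has the form $Z(\Psi\nabla f)+\Psi'\nabla f$, and $\nabla Ku\in\mathcal O$. By (2.2),
$$[\nabla,K]u=\int s\zeta(s)\big(\tau_sZu\otimes\nabla\rho+\rho\Psi\,\tau_s\nabla u\big)ds.$$
Apply $Z$ to this expression. When it falls on a coefficient, the result lies in $\mathcal O$. When it falls on $\tau_s$, use $Z\tau_s=\rho^{-1}\partial_s\tau_s$ and integrate by parts. Altogether,
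$$\mathcal C=\sum_Z(Z\mathcal C_Z+\mathcal C_Z'),\qquad\mathcal C_Z-\int(s\zeta)'\,\tau_s(Zu/\rho)\,ds\otimes\nabla\rho\in\mathcal O,\qquad\mathcal C_Z'\in\mathcal O.$$
By (4.3), Lemma 2, (3.2) and (4.8),
$$\|\mathcal C_Z\|_*+\|\mathcal C_Z'\|_*\le C\lambda^2+C_\varepsilon\lambda\|A\|_4,$$
where $C$ is independent of $\varepsilon$. One more integration by parts in $s$ gives $\|\rho\mathcal C\|_*\le C_\varepsilon\lambda^2$. Hence, by (4.7),
$$
|(R,\mathcal C)|\le\sum_Z\big(\|ZR_1\|_\sharp\|\mathcal C_Z\|_*+\|R_1\|_\sharp\|\mathcal C_Z'\|_*\big)+\|R_2\|_\sharp\|\rho\mathcal C\|_*\le C\lambda^4+C_\varepsilon\mathrm{Rem}.
$$
This proves (4.4).

### Step 3. The tangential form controls the trace

We show that for every $\eta>0$, with $C_\eta$ independent of $\varepsilon$,
$$\vartheta^4\le\eta\lambda^4+C_\eta\Big(\frac{\mathfrak a(Y,Y)}{\log(1/\varepsilon)}+\|A\|_4^4\Big). \tag{4.9}$$
Let $[Y]_Z^2=\int_0^{r_0}h^{-2}\|Y\circ\theta_h-Y\|_{L^2(\Gamma)}^2dh$. Near each point of $\Gamma$, compositions of $d-1$ of the measure-preserving flows $\theta$ give local coordinates. The triangle inequality in the Gagliardo seminorm therefore gives
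$$\vartheta^4\le C\sum_Z[Y]_Z^2+C\|Y\|_{L^2(\Gamma)}^2.$$
The last term is at most $C\|Y\|_2\|Y\|_{H^1}=C\|A\|_4^2\lambda^2$.

For $s\ge1$, the substitution $h=sy$ and Hardy's inequality give
$$s[Y]_Z^2\le\int_0^{r_0}y^{-2}\|Y\circ\theta_{sy}-Y\|_{L^2(\Gamma)}^2dy\le C\|\delta_sY\|_2^2+C\lambda^4.$$
Given $s_0\ge1$ and $t\in[\varepsilon,1]$, take an integer $j$ with $s=jt\in[s_0,2s_0]$. Since $\|\delta_{jt}Y\|_2\le j\|\delta_tY\|_2$,
$$[Y]_Z^2\le Cs_0t^{-2}\|\delta_tY\|_2^2+C\lambda^4/s_0.$$
Average over $[\varepsilon,1]$ with respect to $dt/t$, and choose $s_0$ large. This proves (4.9).

### Step 4. Choice of $N$

Take $\eta=c_1/(4C_1)$ and $m_1=c_1/(4C_2)$. Then fix $\varepsilon$ so that $C_1C_\eta\le m_1c_2\log(1/\varepsilon)$. For $m_2>0$ put
$$N(v,u)=N_0(v,u)+m_1\alpha\,\mathfrak a(A(v),A(u))+m_2(v,u)_V.$$
This is an inner product equivalent to that of $H^2$. We have
$$(G,u)_V=-(S,\nabla u)\le-\tfrac\beta2\|A\|_4^4+C\lambda^2E.$$
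Combining this with (4.2), (4.4) and (4.9) gives
$$N(G,u)\le-\tfrac{c_1}2\lambda^4+C\lambda^3\|A\|_4-\tfrac{m_2\beta}2\|A\|_4^4+C(1+m_2)\lambda^2E,$$
with $C$ independent of $m_2$. For large $m_2$, Young's inequality gives (4.1), and hence (a).

### Step 5. The basis

The embedding $W\subset V$ is compact and dense. So there is an orthonormal basis of $V$ satisfying $N(e_j,v)=\ell_j(e_j,v)_V$ for all $v\in W$, and it is an orthogonal basis of $(W,N)$. We prove that $e=e_j$ lies in $H^3$ by difference quotients.

Fix one of the tangential fields, $Z'$, with flow $\theta'_s$. Put $U_sf=f\circ\theta_s'$ and $\mathcal T_sv=(\nabla\theta'_s)^{-1}U_sv$. The map $U_s$ is unitary on $L^2$. The map $\mathcal T_s$ preserves $H$, $V$ and $W$, and $\mathcal T_s-U_s=O(s)$ on $L^2$, $H^1$ and $H^2$. We need two commutator bounds.

* Since $\mathcal T_s$ preserves $H$, we have $(I-P)U_sP=O(s)$ on $L^2$. Taking adjoints gives $[P,U_s]=O(s)$.
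* By (2.2) and $Z'\rho=0$, we have $|[Z',\delta_t]f|\le C|\tau_t\nabla f|$ for $|t|\le1$. Integrating along the flow gives $\|[U_s,\delta_t]f\|_2\le C|s|\|f\|_{H^1}$.

The form $N$ is an integral, against a finite measure, of forms $(\mathcal Le,\mathcal Lv)$ with $\mathcal L\in\{I,\nabla,P\Delta,\delta_tA(\cdot)\}$. By the bounds above, each such $\mathcal L$ satisfies $\|\mathcal L\mathcal T_sv-U_s\mathcal Lv\|_2\le C|s|\|v\|_W$. Consequently
$$|N(\mathcal T_se,v)-N(e,\mathcal T_{-s}v)|\le C|s|\|e\|_W\|v\|_W.$$
For $v=(\mathcal T_se-e)/s$, this gives
$$N(v,v)\le\ell_j\|(\mathcal T_{-s}v-v)/s\|_V+C\|e\|_W\|v\|_W\le C_j\|v\|_W.$$
Letting $s\to0$ shows that $Z'e\in H^2$.

Hence $ZKZA(e)\in L^2$ for every $Z$, and $|\mathfrak a(A(e),A(v))|\le C_j\|v\|_V$. The eigenvalue equation now gives $|(\mathcal Ae,\mathcal Av)|\le C_j\|v\|_V$ for all $v\in W$. Thus $\mathcal Ae\in D(\mathcal A^{1/2})=V$, and Stokes regularity gives $e\in H^3$. ∎

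## 5. The energy equality

For $u,w\in X$ define
$$b(u,w,\varphi)=\int A(w):(u\cdot\nabla)\nabla\varphi,$$
$$\langle Qu,\varphi\rangle=\int\big(\mu A+\alpha(L^TA+AL)+\alpha_2A^2+\beta|A|^2A\big):\nabla\varphi.$$
Then $\langle F(u),\varphi\rangle=\alpha b(u,u,\varphi)-\langle Qu,\varphi\rangle-(u\cdot\nabla u,\varphi)$, and $\|Qu\|_{X^*}\le C(1+\|u\|_X^3)$.

**Monotonicity up to a shift.** Let $w=u-v$, and use subscripts to indicate the field. The difference of the terms $L^TA+AL$, contracted with $A_w$, equals
$$\operatorname{tr}(A_uA_w^2)+(L_w^TA_v+A_vL_w):A_w.$$
So all quadratic terms are bounded by $C(|A_u|+|A_v|)|A_w||\nabla w|$. By (2.1) and the inequalities of Young and Korn, there are $c,\gamma>0$ such that
$$\langle Qu-Qv,u-v\rangle+\gamma\|u-v\|_V^2\ge c\|u-v\|_X^4. \tag{5.1}$$

**Test fields.** A weak solution satisfies its equation for every $\varphi\in W$. Indeed, Hardy's inequality gives
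$$|b(u,w,\varphi)|\le C\|u\|_X\|w\|_X\|\rho\nabla^2\varphi\|_2.$$
It thus suffices to approximate $\varphi$ by elements of $\mathcal V$ in the norm $\|\varphi\|_X+\|\rho\nabla^2\varphi\|_2$.

Extend $\varphi$ by zero. Take its Piola transform under the time-$h$ flow of a smooth field pointing strictly inward on $\Gamma$, and mollify at scale $ch$, with $c$ small. The result $\varphi_h$ lies in $\mathcal V$ and tends to $\varphi$ in $X$. On $\{\rho>Ch\}$, the difference $\nabla^2(\varphi_h-\varphi)$ tends to zero in $L^2$. On the remaining layer, $\|\rho\nabla^2\varphi_h\|_2\le Ch^{1/4}\|\varphi\|_X$. This gives the approximation.

The expression $b(u,u,u)$ is undefined for $u\in X$, so the usual variational Itô formula does not apply. The next lemma replaces it.

**Lemma 5.** *Let $u,w,f,g$ be predictable processes. Suppose that, almost surely,*
$$u,w\in L^4(0,T;X),\quad w\in C([0,T];H)\cap L^\infty(0,T;V),\quad f\in L^{4/3}(0,T;X^*),\quad g\in L^2(0,T;\ell^2(V)).$$
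*Suppose also that for all $\varphi\in W$,*
$$d(w,\varphi)_V=\big(\alpha b(u,w,\varphi)+\langle f,\varphi\rangle\big)dt+\sum_k(g_k,\varphi)_V\,d\mathcal B^k.$$
*Then $w\in C([0,T];V)$ almost surely, and*
$$d\|w\|_V^2=\Big(2\langle f,w\rangle+\sum_k\|g_k\|_V^2\Big)dt+2\sum_k(g_k,w)_V\,d\mathcal B^k. \tag{5.2}$$

*Proof.* Since $I+\alpha\mathcal A:W\to H$ is an isomorphism, $w$ is an Itô process in $H$. The quadratic form $(w,J_hw)_V$ is symmetric and bounded on $H$. Itô's formula gives
$$d(w,J_hw)_V=\Big(2\alpha b(u,w,J_hw)+2\langle f,J_hw\rangle+\sum_k(g_k,J_hg_k)_V\Big)dt+2\sum_k(g_k,J_hw)_V\,d\mathcal B^k.$$

Put $\varphi=J_hw$ and $z=\mathcal A\varphi=-\Delta\varphi+\nabla q$. Then $w=\varphi+h^2z$, so $z\in V$ and $\varphi\in H^3$. We have $b(u,\varphi,\varphi)=0$. Integrating by parts and using $(u\cdot\nabla z,z)=0$, we find
$$b(u,z,\varphi)=\int\nabla z:(u\cdot\nabla)A(\varphi)=-\int z_i\,\partial_ju_k\,\partial_kA_{ij}(\varphi)+\int z_i\,\partial_iu_k\,\partial_kq.$$
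Hence
$$|b(u,w,J_hw)|\le C\|\nabla u\|_2\big(h\|J_hw\|_{W^{2,4}}\big)^2.$$
By (F4), this tends to zero for almost every $t$ and is dominated by $C\|u\|_X\|w\|_X^2$.

The other time integrals converge by (F4) and dominated convergence. The stochastic integrals converge uniformly in probability. Thus (5.2) holds almost surely for all $t$. The path $w$ is weakly continuous in $V$ and has continuous norm, so it is continuous in $V$. ∎

Applied to a weak solution, with $w=u$, Lemma 5 gives continuity in $V$ and the energy equality
$$
\begin{aligned}
d\|u\|_V^2&+\int_D\big(\mu|A|^2+(\alpha_1+\alpha_2)\operatorname{tr}A^3+\beta|A|^4\big)dx\,dt\\
&=\Big(2(\Phi,u)+\sum_k\|\mathcal R\sigma^k\|_V^2\Big)dt+2\sum_k(\sigma^k,u)\,d\mathcal B^k.
\end{aligned} \tag{5.3}
$$

## 6. Existence: parts 1 and 2

We use a Galerkin basis adapted to two inner products, an idea due to Cioranescu and Ouazar for second-grade fluids. The passage to the limit follows the compactness and monotonicity scheme of [NCT], with the exponential weight familiar from the Krylov–Rozovskii theory.

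Let $\Pi_n$ be the projection onto $\operatorname{span}(e_1,\dots,e_n)$. It is orthogonal for both $(\cdot,\cdot)_V$ and $N$. Consider the finite-dimensional, locally Lipschitz system
$$du_n=\Pi_n\mathcal R\big(F(u_n)+\Phi(t,u_n)\big)dt+\sum_k\Pi_n\mathcal R\sigma^k(t,u_n)\,d\mathcal B^k,\qquad u_n(0)=\Pi_nu_0.$$

**Estimates.** By (5.1), $\langle F(u_n),u_n\rangle\le-c\|u_n\|_X^4+\gamma\|u_n\|_V^2$. Itô's formula, stopping, and the Burkholder–Davis–Gundy and Gronwall inequalities give global existence and
$$\sup_n\Big(\mathbb E\sup_t\|u_n\|_V^{p_0}+\mathbb E\int_0^T\|u_n\|_X^4\,dt\Big)<\infty. \tag{6.1}$$

Put $Y_n=|A(u_n)|A(u_n)$. Proposition 4 and the boundedness of $\mathcal R:L^2\to W$ give
$$dN(u_n,u_n)+c\|Y_n\|_{H^1}^2dt\le C\big(1+N(u_n,u_n)\big)dt+2\sum_kN(\mathcal R\sigma^k(t,u_n),u_n)\,d\mathcal B^k.$$
The quadratic variation of the last term has density at most $C(1+N(u_n,u_n))N(u_n,u_n)$. If $\mathbb E\|u_0\|_{H^2}^2<\infty$, the same inequalities therefore show that $u_n$ satisfies (1.3), uniformly in $n$.

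**Compactness.** For fixed $j$, the drift of $(u_n,e_j)_V$ is bounded in $L^{4/3}(\Omega\times(0,T))$. The increments of its martingale part have $p_0$-th moments at most $C_j|t-s|^{p_0/2}$. So each coordinate is tight in $C[0,T]$. Since $\|I-\Pi_m\|_{V\to H}\to0$, (6.1) shows that $(u_n)$ is tight in $C([0,T];H)$.

By Skorokhod's theorem, along a subsequence and on a new probability space, $(u_n,\mathcal B_n)\to(u,\mathcal B)$ almost surely. The limit $\mathcal B$ is a Wiener process for the augmented filtration generated by $(u,\mathcal B)$, and $u(0)$ has the law of $u_0$. By (6.1) and $p_0>2$, we may assume that
$$u_n\to u\ \text{in }L^2(\Omega;C([0,T];H)),\qquad u_n\rightharpoonup u\ \text{in }L^4(\Omega\times(0,T);X),$$
$$Qu_n\rightharpoonup\overline Q\ \text{in }L^{4/3}(\Omega\times(0,T);X^*).$$
The bounds (6.1) pass to $u$.

The terms $b(u_n,u_n,e_j)$ and $(u_n\cdot\nabla u_n,e_j)$ converge weakly in $L^1(\Omega\times(0,T))$. Indeed, each pairs a factor converging strongly in $L^2$ with a factor converging weakly in $L^4$ and a fixed function in $L^4$. The force converges by (A), and the stochastic integrals converge by (A) and [DGT, Lemma 2.1].

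Thus $u$ satisfies the equation with $\overline Q$ in place of $Qu$, for every $e_j$ and hence for every $\varphi\in W$. This equation shows that $\int_0^t\overline Q\,ds$ is adapted. Taking its left derivative gives a predictable version of $\overline Q$.

**Identification of $\overline Q$.** Put $Q_\gamma v=Qv+\gamma(v,\cdot)_V$ and $\overline Q_\gamma=\overline Q+\gamma(u,\cdot)_V$. Lemma 5 gives
$$
\begin{aligned}
2\,\mathbb E\int_0^Te^{-2\gamma t}\langle\overline Q_\gamma,u\rangle\,dt
={}&\mathbb E\|u(0)\|_V^2-e^{-2\gamma T}\mathbb E\|u(T)\|_V^2\\
&+\mathbb E\int_0^Te^{-2\gamma t}\Big(2(\Phi(t,u),u)+\sum_k\|\mathcal R\sigma^k(t,u)\|_V^2\Big)dt.
\end{aligned}
$$
The same identity holds for $u_n$, with $Q_\gamma u_n$ and $\Pi_n\mathcal R$ in place of $\overline Q_\gamma$ and $\mathcal R$. Now $\Pi_n$ is a contraction in $V$, the terminal norm is lower semicontinuous, and $\Phi,\sigma$ are Lipschitz for the $L^2$ norm. Therefore
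$$\limsup_n\mathbb E\int_0^Te^{-2\gamma t}\langle Q_\gamma u_n,u_n\rangle\,dt\le\mathbb E\int_0^Te^{-2\gamma t}\langle\overline Q_\gamma,u\rangle\,dt.$$
Together with the weak convergences, this gives
$$\limsup_n\mathbb E\int_0^Te^{-2\gamma t}\langle Q_\gamma u_n-Q_\gamma u,u_n-u\rangle\,dt\le0.$$
By (5.1), $u_n\to u$ strongly in $L^4(\Omega\times(0,T);X)$. Hence $\overline Q=Qu$, which proves part 1.

It also follows that $Y_n\to|A|A$ in $L^2(\Omega\times(0,T)\times D)$. So (1.3) passes to the limit by lower semicontinuity, which proves part 2. ∎

## 7. Two dimensions: parts 3 and 4

**Lemma 6.** *Let $d=2$. Let $u,v$ be weak solutions on the same stochastic basis, with the same noise, and suppose $v\in L^2(0,T;W)$ almost surely. There is a constant $C$, independent of $u$ and $v$, such that if $0<\eta\le\frac12$ and $\|u(0)-v(0)\|_V\le\eta^2$ almost surely, then*
$$\mathbb P\Big(\sup_{t\le T}\|u-v\|_V>\eta\exp\Big(C\int_0^T(1+\|v\|_W^2)\,dt\Big)\Big)\le C\eta.$$

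*Proof.* Let $w=u-v$. Then
$$b(u,u,\varphi)-b(v,v,\varphi)=b(u,w,\varphi)-(w\cdot\nabla A(v),\nabla\varphi).$$
Apply Lemma 5, including the last term in $f$. By (5.1) and (A),
$$d\|w\|_V^2+c\|w\|_X^4dt\le C\big((1+\|v\|_W)\|w\|_V^2+\|v\|_W\|w\|_\infty\|w\|_V\big)dt+dM_t,$$
where $M$ is a local martingale.

Extend $w$ by zero and split it at frequency $C\eta^{-2}$. Cauchy–Schwarz for the low frequencies and $W^{1,4}\subset C^{1/2}$ for the high ones give the Brezis–Gallouet–Wainger inequality
$$\|w\|_\infty\le C\sqrt{\log(1/\eta)}\,\|w\|_V+\eta\|w\|_X.$$
By Young's inequality,
$$d\|w\|_V^2\le\Lambda'(t)\|w\|_V^2dt+C\eta^4dt+dM_t,\qquad\Lambda(t)=\frac tT\log\frac1\eta+C\int_0^t(1+\|v\|_W^2)\,ds.$$
Thus $e^{-\Lambda(t)}\|w(t)\|_V^2+C\eta^4(T-t)$ is a nonnegative supermartingale with initial value at most $C\eta^4$. It exceeds $\eta^3$ at some time with probability at most $C\eta$. Off that event, $\sup_t\|w\|_V^2\le\eta^3e^{\Lambda(T)}$, which gives the claim. ∎

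**Proof of part 3.** Letting $\eta\to0$ in Lemma 6 shows that a solution satisfying (1.3) coincides with every weak solution that has the same initial value and noise.

Apply Section 6 jointly to any two subsequences of the Galerkin approximations. Their joint limits solve (1.1) with the same initial value and noise, and both satisfy (1.3). They are therefore equal. By the Gyöngy–Krylov lemma [GK, Lemma 1.1], $(u_n)$ converges in probability in $C([0,T];H)$ on the original probability space.

The limit argument of Section 6, now without a change of space, shows that the limit is a weak solution satisfying (1.3). It is adapted to the augmented filtration of $(u_0,\mathcal B)$ because each $u_n$ is. It is unique by the first paragraph. ∎

**Proof of part 4.** This is a Baire category argument in the style of Orlicz's generic uniqueness theorem. Fix $v_0\in W$ and $j\ge1$, and let $v$ be the solution from part 3 with datum $v_0$. By Lemma 6 and (1.3), there is a radius $r(v_0,j)>0$, independent of the stochastic basis, such that every weak solution $u$ with deterministic datum in the open ball $B_V(v_0,r(v_0,j))$ satisfies
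$$\mathbb P\Big(\sup_t\|u-v\|_V>1/j\Big)\le1/j.$$
The set
$$\mathcal G=\bigcap_{j\ge1}\bigcup_{v_0\in W}B_V(v_0,r(v_0,j))$$
is a $G_\delta$ set containing $W$, so it is dense in $V$.

For $u_0\in\mathcal G$, choose $v_0^j\in W$ with $u_0\in B_V(v_0^j,r(v_0^j,j))$. The corresponding solutions $v^j$ are fixed adapted functionals of $\mathcal B$. Every weak solution starting at $u_0$ is their limit in probability in $C([0,T];V)$. This gives uniqueness and adaptedness.

By part 1, a solution exists on some basis. The joint law of $((v^j)_j,\mathcal B)$ does not depend on the basis, so $(v^j)$ converges on every basis. Its limit has the same joint law with $\mathcal B$ as that solution, and is therefore a solution. ∎
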